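\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ox}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\runin}[1]{\medskip\noindent{\it #1}\ }

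\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Isospectral quantum metrics on $G_q$}}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}

\begin{quote}
For every simply connected simple compact Lie group $G$ and every $0<q<1$, a left equivariant spectral triple on $G_q$ is constructed whose Connes distance metrizes the weak$^*$ topology of the state space. Its commutators are untwisted, and it has the spectrum and the $K$-homology class of the classical Dirac operator. The distance to the counit is bounded explicitly and uniformly in $q$.
\end{quote}

\tableofcontents

\section{Introduction}

Dirac operators on $q$-deformed groups have been studied for more than twenty years. Following the isospectral program of Connes and Landi \cite{CL}, equivariant spectral triples were found on $SU_q(2)$ \cite{CP,DLSSV}, and then on all the groups $G_q$ by Neshveyev and Tuset \cite{NT}. For $SU_q(2)$ the local index formula \cite{Co2,SDLSV} and the spectral action \cite{ILS} are known explicitly.

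The metric side is less advanced. A spectral triple $(\A,\HH,\DD)$ defines a distance between states \cite{Co1},
\begin{equation}\label{dist}
d_\DD(\psi,\psi'):=\sup\{\,|\psi(x)-\psi'(x)| \,:\, x\in\A,\ \|[\DD,x]\|\le 1\,\},
\end{equation}
and it is called a \emph{spectral metric space} when $d_\DD$ metrizes the weak$^*$ topology, as Rieffel's theory requires \cite{R1,R2}. This holds for the standard Podle\'s sphere \cite{AK} and for quantum projective spaces \cite{MK}. For the groups themselves, Kaad and Kyed \cite{KK} point out that the property is not known for any of the Dirac operators previously proposed on $SU_q(2)$. The available results each give up one ingredient:
\begin{itemize}
\item the metrics of \cite{KK} on $SU_q(2)$, extended to odd quantum spheres in \cite{Ka}, use twisted commutators and do not come from a spectral triple;
\item those of \cite{BVZ} use iterated commutators, and the invariant Lip-norms of \cite{Li} are not built from a Dirac operator;
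\item the spectral metrics of \cite{HZ} on $SU_q(2)$ come from a $C^*$-extension and are not designed to be equivariant under the quantum group;
\item the results of \cite{AuK} on length functions assume Kac type, which excludes $G_q$.
\end{itemize}
To our knowledge it has remained open whether a single $G_q$ with $q\neq1$ carries an equivariant spectral triple which is a spectral metric space.

We show that every $G_q$ does, and that the triple can be taken isospectral to the classical one and in the fundamental $K$-homology class. Equivariance is meant for the left regular action. Our operator is $\DD'=U\DD U^*$, where $\DD$ is the Neshveyev--Tuset operator and $U$ is a left invariant unitary with $U-1$ compact. It satisfies
\[
d_{\DD'}(\psi,\eps)\le \eta^{-1}\sqrt{2\,\big(\eps(\chi)-\psi(\chi)\big)}\qquad\text{for every state }\psi ,
\]
where $\eps$ is the counit, $\chi$ is the sum of the fundamental characters and $\eta\in(0,1]$ is a free parameter. We do not assert that $\DD$ itself gives a spectral metric space.

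The method comes from the computation of the spectral action by Iochum, Levy and Sitarz \cite{ILS}, which builds on \cite{Co2,DLSSV,SDLSV}. There, the spinor representation of $SU_q(2)$ is replaced, up to errors of size $q^j$, by weighted shifts whose coefficients do not depend on the spin $j$, and the sign of $\DD$ commutes with these shifts. We prove a version of both facts in arbitrary rank, and use it to modify $\DD$ instead of computing residues. A faithful model of the algebra reappears in every sufficiently remote window of highest weights, and on it $\DD$ is, to leading order, a large number times a constant sign. A very small rotation between the two signs therefore couples two chosen states with a prescribed strength, without moving any eigenvalue.

Other ingredients have earlier sources. Recording a distance by a two-point coupling is the device of Christensen and Ivan \cite{CI}, and a coupling to a quotient representation appears in \cite{HZ}. The reduction of compactness to an estimate at the counit is used in \cite{Li,AKK}. The model of section 3.2 is Soibelman's representation of the big cell \cite{So}, see also \cite{RY}. Asymptotics of Clebsch--Gordan coefficients like those of Lemma \ref{CG} are studied in \cite{BGN}. We prove what we need of all these.

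Section 2 recalls the $G_q$ triple and states the main result. Section 3 sets up the approximate representation and describes the sign of $\DD$ on it. In section 4 we construct $U$ and prove the theorem and its corollaries. Section 5 treats $SU_q(2)$ and compares with the commutative case.

\section{The $G_q$ triple}

\subsection{The spectral triple}

Let $G$ be a simply connected simple compact Lie group with maximal torus $T$, weight lattice $P$, dominant weights $P^+$, fundamental weights $\omega_i$ and longest Weyl element $w_0$. Let $\rho=\sum_i\omega_i$ and $0<q<1$. The form $(\cdot,\cdot)$ and the coproduct $\hat\Delta$ of $U_q\mathfrak g$ are those of \cite{NT}; in particular $(\rho,\alpha)\geq1$ for every positive root $\alpha$. For general facts we refer to \cite{NTb}.

\runin{The algebra:}
A \emph{module} is a finite dimensional unitary representation of $G_q$. The irreducible module $V_\la$ has unit highest and lowest weight vectors $e_\la^+$ and $e_\la^-$. The algebra $\A=\C[G_q]$ is spanned by the coefficients $u^V(v,w):X\mapsto\ip{v}{Xw}$, and
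\[
u^V(v,w)\,u^{V'}(v',w')=u^{V\ox V'}(v\ox v',w\ox w'),\qquad \|u^V(v,w)\|\le\|v\|\,\|w\| .
\]
If $v$ and $w$ have weights $\nu$ and $\nu'$, we say that $u^V(v,w)$ has \emph{left degree} $\nu$, \emph{right degree} $\nu'$ and \emph{height} $(\rho,\nu+\nu')$. These quantities are additive under products and change sign under the involution. We write $\A_\nu$ for the elements of left degree $\nu$.

Put $W:=\bigoplus_iV_{\omega_i}$. Fix an orthonormal basis $w_1,\dots,w_d$ of $W$ with weights $\nu_1,\dots,\nu_d$, and set
\[
u_{ij}:=u^W(w_i,w_j),\qquad \chi:=\textstyle\sum_iu_{ii},\qquad r:=\max_i|\nu_i| .
\]
The matrix $u=(u_{ij})$ is unitary and its entries generate $\A$ as an algebra. Since $W$ is self-dual, $\chi=\chi^*$. For any module $V$, the tensor products $V\ox V_\la$ and $V_\la\ox V$ have at most $\dim V$ irreducible summands, and their highest weights are of the form $\la+\nu$ with $\nu$ a weight of $V$.

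\runin{The Hilbert space:}
The Haar state $h$ satisfies
\begin{equation}\label{haar}
h\big(u^\la(v,w)^*u^\la(v',w')\big)=\frac{\ip{v'}{q^{-2\rho}v}\,\ip{w}{w'}}{\dim_qV_\la},
\end{equation}
where $q^{-2\rho}$ is $q^{-2(\rho,\nu)}$ on vectors of weight $\nu$. Let $(L^2,\xi)$ be its GNS space, and let $C(G_q)$ and $M$ be the norm and weak closures of $\A$. The state $h$ is faithful on $M$, and elements of height zero lie in its centralizer. The space $L^2=\bigoplus_\la\overline{V_\la}\ox V_\la$ is graded by the two degrees, hence by height. We call its summands \emph{blocks}. Let $\Sp$ be the spinor module and $\HH:=L^2\ox\Sp$.

\runin{Left invariant operators:}
A family $X=(X_\la)$ with $X_\la\in\End(V_\la)$ acts on $L^2$ by $u^\la(v,w)\xi\mapsto u^\la(v,X_\la w)\xi$. It also defines an operator $X_V$ on every module $V$. The product formula gives, on the tensor product of $W$ with the block $\la$,
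\begin{equation}\label{cop}
u^*(1\ox X)\,u=X_{W\ox V_\la}.
\end{equation}
Families $X_\la\in\End(V_\la\ox\Sp)$ act on $\HH$ in the same way, and we call them \emph{left invariant}. They commute with the second leg of the left regular corepresentation $\WW$, defined by $\WW^*(a\xi\ox b\xi)=\Delta(b)(a\xi\ox\xi)$, which satisfies $\Delta(x)=\WW^*(1\ox x)\WW$. So a spectral triple with a left invariant Dirac operator is left equivariant.

\runin{The $R$-matrix:}
Let $C$ act on $V_\la$ as $|\la+\rho|^2-|\rho|^2$. We have \cite[\S1]{NT}
\begin{equation}\label{R1}
\hat\Delta^{op}=\RR\,\hat\Delta(\cdot)\,\RR^{-1},\qquad \RR^*=\RR_{21},\qquad \RR^*\RR=\hat\Delta(q^{C})\,(q^{-C}\ox q^{-C}).
\end{equation}
The non-diagonal terms of $\RR$ raise the weight of the first factor and lower that of the second. Hence, for $w$ of weight $\nu$,
\begin{equation}\label{R2}
\begin{gathered}
\RR(w\ox e_\la^-)=q^{(w_0\la,\nu)}\,w\ox e^-_\la,\\
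\RR^*(w\ox e_\la^+)=q^{(\la,\nu)}\,w\ox e^+_\la,\qquad
\RR^*(e_\la^-\ox w)=q^{(w_0\la,\nu)}\,e^-_\la\ox w .
\end{gathered}
\end{equation}

\runin{The Dirac operator:}
The operator $\DD=(\DD_\la)$ of \cite{NT} is selfadjoint and left invariant, and $\DD_\la$ is unitarily equivalent to the classical Dirac operator on $V_\la\ox\Sp$. When $\dim G$ is even, it is odd for the grading of $\Sp$. We use three further properties.
\begin{itemize}
\item[(D1)] $[\DD,x]$ is bounded for $x\in\A$, and $\DD_\la$ is an endomorphism of the module $V_\la\ox\Sp$.
\item[(D2)] The operators $|\DD_\la|-|\la|$ are bounded uniformly in $\la$.
\item[(D3)] For large $|\la|$, the operator $\DD_\la$ has eigenvalues of both signs.
\end{itemize}
Property (D1) is the main result of \cite{NT}. By \cite[\S2]{NT}, $\DD_\la^2$ acts on a summand $V_\mu\subset V_\la\ox\Sp$ as $\frac12|\mu+\rho|^2+\frac12|\la+\rho|^2-\frac14|\rho|^2$, which gives (D2). Since $\mathfrak g$ acts on $V_\la$ by traceless matrices, the normalized trace of $\DD_\la$ does not depend on $\la$. Together with (D2) this gives (D3).

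\subsection{The defect of a state}

\begin{definition}
The defect of a state $\psi$ on $C(G_q)$ is the number $\Def(\psi)\geq 0$ given by
\[
\Def(\psi)^2:=\sum_{i,j}\psi\big((u_{ij}-\delta_{ij})^*(u_{ij}-\delta_{ij})\big)=2\big(d-\psi(\chi)\big).
\]
\end{definition}

The defect is weak$^*$ continuous and concave, and $\Def(h)=\sqrt{2d}$.

\begin{lemma}\label{defect}
(i) For each $x\in\A$ there is $C_x$ with $|\psi(x)-\eps(x)|\le C_x\Def(\psi)$ for all states $\psi$.

(ii) Let $\psi_k(x):=h\big((d+\chi)^kx\,(d+\chi)^k\big)/h\big((d+\chi)^{2k}\big)$. Then $\Def(\psi_k)$ is independent of $q$ and tends to $0$. The map $(\id\ox\psi_k)\Delta$ takes its values in a subspace of $\A$ whose dimension is finite and independent of $q$. In particular $\eps$ is a state on $C(G_q)$.
\end{lemma}

\begin{proof}
$(i)$ Write $x-\eps(x)=\sum a_{ij}(u_{ij}-\delta_{ij})$ with $a_{ij}\in\A$ and use the Cauchy--Schwarz inequality.

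$(ii)$ The moments $h(\chi^j)$ are determined by the fusion rules, so they can be computed on $G$. There $\chi$ is a real continuous function with values in $[-d,d]$ and $\chi(1)=d$. Hence $\psi_k(\chi)\to d$. Moreover $\psi_k$ vanishes on the coefficients of $V_\la$ unless $V_\la$ occurs in some $W^{\ox j}$ with $j\le2k$. Finally $\psi_k\to\eps$ on $\A$ by $(i)$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $0<q<1$ and $0<\eta\le1$. There is a left invariant unitary $U$ on $\HH$, even when $\dim G$ is even, such that $U-1$ is compact, $\|U-1\|\le\eta$, and $\DD':=U\DD U^*$ has the following properties.

(i) $(\A,\HH,\DD')$ is a left equivariant regular spectral triple. It is isospectral to the Dirac operator of $G$ and has the same $K$-homology class as $\DD$. Moreover $\|[\DD'-\DD,u]\|\le C_G\,\eta$, where $C_G$ depends only on $G$.

(ii) Every state $\psi$ on $C(G_q)$ satisfies $d_{\DD'}(\psi,\eps)\le\eta^{-1}\Def(\psi)$.

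(iii) The distance $d_{\DD'}$ metrizes the weak$^*$ topology, and the diameter of the state space is at most $2\eta^{-1}\sqrt{2d}$. The distance is unchanged if, in \eqref{dist}, $\A$ is replaced by all elements of $C(G_q)$ having a bounded commutator with $\DD'$.
\end{theorem}

By \cite{NT2}, the class of $\DD$ corresponds to that of the classical Dirac operator under the $KK$-equivalence of $C(G_q)$ with $C(G)$. The proof of the theorem occupies the next two sections.

\section{The approximate representation}

\subsection{Extremal vectors}

\begin{remark}\label{angle}
Let $E,E'$ be finite dimensional subspaces of a Hilbert space with $\dim E'\le\dim E$. If every unit vector of $E$ is within $\delta$ of $E'$, then every unit vector of $E'$ is within $\delta$ of $E$. Indeed, for $\delta<1$ the projection $E\to E'$ is injective, hence bijective, and its adjoint has the same singular values.
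\end{remark}

\begin{lemma}\label{CG}
Let $V$ be a module, let $w\in V$ have weight $\nu$, and let $\la=N\rho$ with $N\to\infty$.

(i) $w\ox e_\la^+$ is within $O(q^N)$ of a highest weight vector of weight $\la+\nu$ in $V\ox V_\la$.

(ii) $e_\la^-\ox w$ is within $O(q^N)$ of a lowest weight vector in $V_\la\ox V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible and $\|w\|=1$.

$(i)$ Let $m_\mu$ be the squared norm of the component of $\zeta:=w\ox e^+_\la$ in the isotypic subspace of highest weight $\la+\mu$. Here $\mu$ runs over the weights of $V$, and $m_\mu=0$ unless $\mu\geq\nu$. The component with $\mu=\nu$ is a highest weight vector. By \eqref{R1}, $\RR^*\RR$ acts on the $\mu$-th subspace as $q^{2(\la,\mu)+O(1)}$. So by \eqref{R2}
\[
\sum_\mu m_\mu\,q^{-2(\la,\mu)+O(1)}=\ip{\zeta}{(\RR^*\RR)^{-1}\zeta}=\|(\RR^*)^{-1}\zeta\|^2=q^{-2(\la,\nu)} .
\]
For $\mu>\nu$ this gives $m_\mu=O(q^{2(\la,\mu-\nu)})=O(q^{2N})$.

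$(ii)$ Here $w_0\la=-\la$. The relevant summands have lowest weight $-\la+\mu$ with $\mu\le\nu$, and $\RR^*\RR$ acts on them as $q^{-2(\la,\mu)+O(1)}$. The last identity of \eqref{R2} gives $m_\mu=O(q^{2(\la,\nu-\mu)})$ in the same way.
\end{proof}

\subsection{A faithful model}

For $\la=\sum n_i\omega_i\in P^+$, put $c_\la:=\prod_iu^{\omega_i}(e^+_{\omega_i},e^-_{\omega_i})^{n_i}$. With a suitable phase for $e_\la^-$ we have $c_\la=u^\la(e_\la^+,e_\la^-)$. This is a contraction of left degree $\la$ and height $0$. Set
\[
g:=c_\rho^*c_\rho,\qquad \kappa:=\prod_{\alpha>0}\big(1-q^{2(\rho,\alpha)}\big),
\]
and let $p\in M$ be the spectral projection of $g$ for the value $1$.

\begin{lemma}\label{vacuum}
(i) The $c_\la$ and their adjoints commute with each other. If $x\in\A$ has height $k$, then $gx=q^{2k}xg$.

(ii) We have $c_\la^*c_\la\,p=p$ for all $\la\in P^+$, $h(p)=\kappa$, and $\|c_{N\rho}(1-p)\xi\|\to0$ as $N\to\infty$.

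(iii) The central support of $p$ in $M$ is $1$.
\end{lemma}

\begin{proof}
$(i)$ Let $x=u^V(v,w)$ have left degree $\nu$ and right degree $\nu'$. For $X\in U_q\mathfrak g$, \eqref{R1} and \eqref{R2} give
\[
(c_\la x)(X)=\ip{\RR^*(v\ox e_\la^+)}{\hat\Delta(X)\,\RR^{-1}(w\ox e_\la^-)}=q^{(\la,\,\nu-w_0\nu')}\,(xc_\la)(X).
\]
The exponent vanishes for $x=c_\mu$ and for $x=c_\mu^*$. For $\la=\rho$ it is the height of $x$. Applying this to $x$ and to $x^*$ gives the relation for $g$.

$(ii)$ By \eqref{haar} and Weyl's formula for $\dim_qV_{N\rho}$,
\[
h(g^N)=h(c_{N\rho}^*c_{N\rho})=\kappa\prod_{\alpha>0}\big(1-q^{2(N+1)(\rho,\alpha)}\big)^{-1}=\kappa\sum_\beta q^{2(N+1)(\rho,\beta)},\qquad N\geq0,
\]
where $\beta=\sum_{\alpha>0} k_\alpha\alpha$ and the sum is over all families $k_\alpha\in\N$. So the distribution of $g$ has the mass $\kappa q^{2(\rho,\beta)}$ at the point $q^{2(\rho,\beta)}$ for each such family, and nothing else. Since $h$ is faithful, $g$ is injective and its nonzero spectrum consists of isolated eigenvalues. Also $h(p)=\kappa$ and $\|c_{N\rho}(1-p)\xi\|^2=h(g^N)-\kappa\to0$. Finally $g^N\le c_\la^*c_\la\le1$ as soon as $N\rho-\la$ is dominant, so $c_\la^*c_\la p=p$.

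$(iii)$ Suppose that $z\neq0$ is a central projection with $zp=0$. Then $s:=\|zg\|$ lies in $(0,1)$, and $e:=z\,1_{\{s\}}(g)$ is nonzero. Take an orthonormal basis $(v_j)$ of weight vectors of $V_\rho$ with $v_0=e^-_\rho$, and put $a_j:=u^\rho(e_\rho^+,v_j)$. For $j\ne0$ the height $k_j$ of $a_j$ is positive, and $g\,a_j^*e=q^{-2k_j}s\,a_j^*e$ by $(i)$. Since $q^{-2k_j}s>\|zg\|$, this forces $a_j^*e=0$. Hence $e=\sum_ja_ja_j^*e=c_\rho c_\rho^*e=se$, a contradiction.
\end{proof}

For $\nu\in P$ define $z_\nu:=c_{\la+\nu}c_\la^*\,p$, where $\la$ and $\la+\nu$ are dominant. By Lemma \ref{vacuum} this does not depend on $\la$, and $\nu\mapsto z_\nu$ is a unitary representation of $P$ in $pMp$. It takes its values in the centralizer of $h$. Put
\[
K:=\overline{\A\, p\,\xi}=\bigoplus_{\nu\in P}K_\nu,\qquad K_\nu:=\overline{\A_\nu\, p\,\xi}.
\]
Right multiplication by $z_\nu$ is a unitary $R_\nu$ of $K$. It commutes with $\A$, preserves the height, and maps $K_\mu$ onto $K_{\mu+\nu}$. So for each $t\in T$ we obtain a $^*$-representation $\pi_t$ of $\A$ on $K_0$:
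\[
\pi_t(x):=t^{\nu}R_{-\nu}\,x,\qquad x\in\A_\nu .
\]
Identify $K$ with $K_0\ox\ell^2(P)$ by means of the $R_\nu$. After Fourier transform, $x\in\A$ acts on $K$ as multiplication by the function $t\mapsto\pi_t(x)$. By Lemma \ref{vacuum} $(iii)$, $M$ acts faithfully on $K$. Therefore
\begin{equation}\label{faithful}
\|x\|=\sup_{t\in T}\|\pi_t(x)\|,\qquad x\in\A .
\end{equation}

\begin{definition}
A probe is a pair $\theta=(v,t)$, where $v\in\A_0\,p\,\xi$ is a unit vector and $t\in T$. Its state and its section are
\[
\psi_\theta(x):=\ip{v}{\pi_t(x)v},\qquad y_\theta(\la):=t^{-\la}R_\la v\in K_\la\quad(\la\in P).
\]
We write $\Def(\theta):=\Def(\psi_\theta)$. The heights of $\theta$ are the finitely many heights occurring in $v$.
\end{definition}

For $x\in\A_\nu$ we have $x\,y_\theta(\la)=t^{-\la-\nu}R_{\la+\nu}\,\pi_t(x)v$. Hence, for every $\la$,
\begin{equation}\label{section}
\ip{y_\theta(\la+\nu)}{x\,y_\theta(\la)}=\psi_\theta(x),\qquad
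\sum_{i,j}\|u_{ij}\,y_\theta(\la)-\delta_{ij}\,y_\theta(\la+\nu_i)\|^2=\Def(\theta)^2 .
\end{equation}

\begin{lemma}\label{probes}
(i) The convex hull of the states $\psi_\theta$ is weak$^*$ dense in the state space.

(ii) For all $\delta>0$ and $H>0$ there is a probe of defect at most $\delta$ whose heights all exceed $H$.
\end{lemma}

\begin{proof}
$(i)$ By \eqref{faithful}, $\sup_\theta\psi_\theta(x)=\|x\|$ for positive $x$. Apply the Hahn--Banach theorem.

$(ii)$ The function $\Def^2$ is affine and continuous and vanishes at $\eps$. So by $(i)$ there are probes $(v,t)$ with defect tending to $0$. Along them $\ip{v}{gv}\to\eps(g)=0$. By Lemma \ref{vacuum} $(i)$, $g$ acts as $q^{2k}$ on the vectors of height $k$ in $K_0$. Hence the part of $v$ of height at most $H$ tends to $0$. Remove this part and normalize.
\end{proof}

\subsection{The sign of $\DD$}

Let $F_\la:=\{u^\la(e_\la^+,w)\xi: w\in V_\la\}$, a subspace of the block $\la$. By \eqref{haar} we may identify it isometrically with $V_\la$, and then a left invariant operator $X$ acts on $F_\la\ox\Sp$ as $X_\la$. Denote by $f_\theta(\la)$ the normalized orthogonal projection of $y_\theta(\la)$ on $F_\la$, when this projection is nonzero. Like $y_\theta(\la)$, it has left degree $\la$, and its heights are among those of $\theta$.

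The next proposition replaces the approximate representation of $SU_q(2)$ and the commutation of the sign with the shifts used in \cite{ILS}.

\begin{prop}\label{approx}
For $\la=N\rho$ with $N$ large, there are orthonormal vectors $s_\la^+,s^-_\la\in\Sp$, exchanged by the grading when $\dim G$ is even, with the following property. For every fixed probe $\theta$ and every fixed $\mu\in P$, as $N\to\infty$,
\[
\|f_\theta(\la+\mu)-y_\theta(\la+\mu)\|\to0,\qquad
\big\|(\DD\mp|\la|)\big(f_\theta(\la+\mu)\ox s_\la^\pm\big)\big\|=o(|\la|).
\]
\end{prop}

\begin{proof}
Let $Z_\la\subset V_\la\ox\Sp$ be the space of lowest weight vectors, so that $\dim Z_\la\le\dim\Sp$. By Lemma \ref{CG} $(ii)$ and Remark \ref{angle}, every unit vector of $Z_\la$ is within $o(1)$ of $e_\la^-\ox\Sp$. By (D1) each eigenspace of $\DD_\la$ is a submodule, so it meets $Z_\la$. With (D2) and (D3) we get unit vectors $s_\la^\pm$ such that
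\begin{equation}\label{sign}
\big\|(\DD\mp|\la|)(c_\la\xi\ox s_\la^\pm)\big\|=o(|\la|).
\end{equation}
This property survives changes of $s_\la^\pm$ of size $o(1)$, and it implies $\ip{s^+_\la}{s^-_\la}\to0$. In odd dimension we orthonormalize the two vectors. In even dimension we take for $s_\la^-$ the image of $s_\la^+$ under the grading. The even and odd parts of $s_\la^+$ then have norms tending to $2^{-1/2}$, and we rescale both to this value.

Now let $\theta=(ap\xi,t)$ with $a\in\A_0$. Choose $\mu'$ with $\mu'$ and $\mu'+\mu$ dominant, and put $a':=t^{-\mu}a\,c_{\mu'+\mu}c_{\mu'}^*\in\A_\mu$. This element does not depend on $N$. By Lemma \ref{vacuum} $(ii)$,
\[
y_\theta(\la+\mu)=t^{-\la}a'c_\la\, p\,\xi=t^{-\la}a'c_\la\,\xi+o(1).
\]
The element $a'c_\la$ is a fixed finite sum of coefficients $u^{V\ox V_\la}(w\ox e^+_\la,\,w'\ox e_\la^-)$ with $w$ of weight $\mu$. By Lemma \ref{CG} $(i)$, $a'c_\la\xi$ is within $O(q^N)$ of $F_{\la+\mu}$. This proves the first assertion.

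For the second, \eqref{sign} and (D1) give
\[
(\DD\mp|\la|)\,a'(c_\la\xi\ox s_\la^\pm)=a'(\DD\mp|\la|)(c_\la\xi\ox s_\la^\pm)+[\DD,a'](c_\la\xi\ox s_\la^\pm)=o(|\la|).
\]
The vector $f_\theta(\la+\mu)-t^{-\la}a'c_\la\xi$ is $o(1)$. It lies in blocks at bounded distance from $\la$, on which $\|\DD\|=O(|\la|)$. The assertion follows.
\end{proof}

\section{The conjugated Dirac operator}

\subsection{Construction of $U$}

Fix a countable set $\Theta$ of probes which is dense in the product of the unit sphere of $K_0$ with $T$. Let $(\theta_n)_{n\geq1}$ be a sequence in $\Theta$ in which every element occurs infinitely often. By Lemma \ref{probes} $(ii)$, choose probes $\theta_n'$ such that
\begin{equation}\label{far}
\Def(\theta'_n)\le\tfrac1n,\qquad\text{every height of $\theta_n'$ exceeds every height of $\theta_n$ by at least $n$.}
\end{equation}
Put
\[
\delta_n:=\Def(\theta_n)+\tfrac1n,\qquad k_n:=\eta/\delta_n .
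\]

Given a large multiple $\la_n$ of $\rho$, define a window and a cut-off by
\[
\Lambda_n:=\{\la\in P:|\la-\la_n|\le2n+2r\},\qquad
\varphi_n(\la):=\max\big(0,\,\min\big(1,\,1-\delta_n(|\la-\la_n|-n)\big)\big).
\]
The function $\varphi_n$ is $\delta_n$-Lipschitz. It equals $1$ for $|\la-\la_n|\le n$ and vanishes for $|\la-\la_n|\geq2n$.

For $\la\in\Lambda_n$ write $f(\la):=f_{\theta_n}(\la)$ and $f'(\la):=f_{\theta'_n}(\la)$. These are unit vectors of $F_\la\simeq V_\la$, and they are orthogonal by \eqref{far}. With $s^\pm:=s^\pm_{\la_n}$, set
\[
E_\la:=\kb{f(\la)}{f'(\la)},\qquad
\sigma:=\kb{s^+}{s^-}+\kb{s^-}{s^+},\qquad
\tau:=\kb{s^+}{s^-}-\kb{s^-}{s^+},
\]
and define two operators on $V_\la\ox\Sp$:
\begin{equation}\label{BY}
B_\la:=\frac{k_n\,\varphi_n(\la)}{2|\la_n|}\,(E_\la^*-E_\la)\ox\sigma,\qquad
Y_\la:=k_n\,\varphi_n(\la)\,(E_\la-E_\la^*)\ox\tau .
\end{equation}
The first is skew-adjoint, and even when $\dim G$ is even. The second is selfadjoint.

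\begin{lemma}\label{choice}
The $\la_n$ can be chosen so that the windows $\Lambda_n$ are disjoint subsets of $P^+$ and, for $\la\in\Lambda_n$,
\begin{gather}
\|f(\la)-y_{\theta_n}(\la)\|\le\tfrac1n,\qquad\|f'(\la)-y_{\theta'_n}(\la)\|\le\tfrac1n,\label{close}\\
\|B_\la\|\le\tfrac\eta n,\qquad \|e^{B_\la}\DD_\la e^{-B_\la}-\DD_\la-Y_\la\|\le\tfrac\eta n .\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Fix $n$ and let $\la_n\to\infty$. The two probes, the number $k_n$ and the finite set $\Lambda_n-\la_n$ stay fixed. Proposition \ref{approx} gives \eqref{close}, and clearly $\|B_\la\|=O(|\la_n|^{-1})$.

Let $\gamma:=\kb{s^+}{s^+}-\kb{s^-}{s^-}$, and let $\Pi$ be the projection on the span of the four vectors $f(\la)\ox s^\pm$, $f'(\la)\ox s^\pm$. Then $B_\la=\Pi B_\la\Pi$, and Proposition \ref{approx} says that $\|(\DD_\la-|\la_n|\,1\ox\gamma)\Pi\|=o(|\la_n|)$. Since $[\sigma,\gamma]=-2\tau$, we get
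\[
[B_\la,\DD_\la]=|\la_n|\,[B_\la,1\ox\gamma]+o(1)=Y_\la+o(1).
\]
By Taylor's formula,
\[
\|e^{B_\la}\DD_\la e^{-B_\la}-\DD_\la-[B_\la,\DD_\la]\|\le\|B_\la\|\,\|[B_\la,\DD_\la]\|\to0 .
\]
So all the conditions hold for large $\la_n$, and we choose the $\la_n$ one after the other.
\end{proof}

Put $B_\la=Y_\la=0$ outside the windows, and define $U:=e^B$ and $\DD':=U\DD U^*$. Blocks are finite dimensional, so by \eqref{small} the operator $U-1$ is compact of norm at most $\eta$. Moreover
\begin{equation}\label{decomp}
\DD'=\DD+Y+Z\quad\text{on }\A\xi\ox\Sp,
\end{equation}
where $Z$ is left invariant, has norm at most $\eta/n$ on the blocks of $\Lambda_n$, and vanishes elsewhere.

\subsection{Boundedness of the commutators}

The strengths $k_n$ are unbounded. They are compensated by the small defects of the probes.

\begin{prop}\label{bounded}
We have $\|[Y,u]\|\le2\,(r+4+8\sqrt d)\,\eta$.
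\end{prop}

\begin{proof}
By \eqref{cop} we must bound $Y_{W\ox V_\la}-1\ox Y_\la$ uniformly in $\la$. This operator vanishes unless $|\la-\la_n|\le2n+r$ for some $n$. In that case all the highest weights of $W\ox V_\la$ lie in $\Lambda_n$.

Define isometries $J,\tilde J:W\to W\ox L^2$ by
\[
Jw_j:=w_j\ox f(\la),\qquad \tilde Jw_j:=w_j\ox f(\la+\nu_j),
\]
and define $J',\tilde J'$ likewise with $f'$. Estimating operator norms by Hilbert--Schmidt norms, \eqref{section} and \eqref{close} give
\[
\|uJ-\tilde J\|\le\delta,\qquad\|uJ'-\tilde J'\|\le\delta,\qquad\text{where }\delta:=(1+2\sqrt d)\,\delta_n .
\]
Let $e':=E^*E$. We have $(1\ox E)\tilde J'=\tilde J$ and $(1\ox e')\tilde J'=\tilde J'$. So by \eqref{cop}, on $W\ox F_\la\simeq W\ox V_\la$,
\[
\|E_{W\ox V_\la}J'-J\|\le2\delta,\qquad \|e'_{W\ox V_\la}J'-J'\|\le2\delta .
\]

The rank of the projection $e'_{W\ox V_\la}$ is the number of irreducible summands of $W\ox V_\la$. It is at most $d$, which is the rank of $J'J'^*$. Remark \ref{angle} then gives $\|e'_{W\ox V_\la}(1-J'J'^*)\|\le2\delta$. Since $E=Ee'$ and $JJ'^*=1\ox E_\la$,
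\[
\|E_{W\ox V_\la}-1\ox E_\la\|\le\|(E_{W\ox V_\la}J'-J)J'^*\|+\|E_{W\ox V_\la}(1-J'J'^*)\|\le4\delta .
\]
On the summands of $W\ox V_\la$, the cut-off differs from $\varphi_n(\la)$ by at most $r\delta_n$. Hence
\[
\|Y_{W\ox V_\la}-1\ox Y_\la\|\le2k_n(r\delta_n+4\delta)=2\,(r+4+8\sqrt d)\,\eta .\qedhere
\]
\end{proof}

By \eqref{decomp}, (D1) and the Leibniz rule, $[\DD',x]$ is bounded on the core $\A\xi\ox\Sp$ for every $x\in\A$. We write $L(x):=\|[\DD',x]\|$.

\subsection{The distance to the counit}

\begin{prop}\label{counit}
For every state $\psi$ and every $x\in\A$,
\[
|\psi(x)-\eps(x)|\le\eta^{-1}\Def(\psi)\,L(x).
\]
\end{prop}

\begin{proof}
Fix $x=\sum_\nu x_\nu$ with $x_\nu\in\A_\nu$. The set of states satisfying the inequality is weak$^*$ closed, and it is convex because the defect is concave. By Lemma \ref{probes} $(i)$ and the density of $\Theta$, it suffices to treat $\psi=\psi_\theta$ with $\theta\in\Theta$.

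Let $n\to\infty$ along the indices with $\theta_n=\theta$. Put $\Gamma_n:=\{\mu\in P:|\mu|\le n\}$ and consider the unit vectors
\[
\zeta:=|\Gamma_n|^{-1/2}\sum_{\mu\in\Gamma_n}f(\la_n+\mu)\ox s^+,\qquad
\zeta':=|\Gamma_n|^{-1/2}\sum_{\mu\in\Gamma_n}f'(\la_n+\mu)\ox s^- .
\]
We evaluate the three terms of \eqref{decomp} in $\ip{\zeta}{[\DD',x]\zeta'}$.

\emph{The term $\DD$.} The operator $\DD$ preserves the left degree. By (D1) it changes the right degree only by differences of weights of $\Sp$. So $[\DD,x]$ changes the height by a bounded amount, and \eqref{far} gives $\ip{\zeta}{[\DD,x]\zeta'}=0$ for large $n$.

\emph{The term $Z$.} We have $|\ip{\zeta}{[Z,x]\zeta'}|\le2\eta\|x\|/n$.

\emph{The term $Y$.} The cut-off equals $1$ on $\la_n+\Gamma_n$. So \eqref{BY} gives $Y\zeta=k_n\zeta'$ and $Y\zeta'=k_n\zeta$, whence
\[
\ip{\zeta}{[Y,x]\zeta'}=k_n\big(\ip{\zeta'}{x\zeta'}-\ip{\zeta}{x\zeta}\big).
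\]

Altogether,
\begin{equation}\label{key}
|\ip{\zeta'}{x\zeta'}-\ip{\zeta}{x\zeta}|\le\eta^{-1}\delta_n\,\big(L(x)+o(1)\big).
\end{equation}
Vectors of different left degrees are orthogonal. So by \eqref{close}, replacing $f$ by $y_\theta$ changes $\zeta$ by at most $1/n$. Then \eqref{section} yields
\[
\ip{\zeta}{x\zeta}=\sum_\nu\frac{|\Gamma_n\cap(\Gamma_n-\nu)|}{|\Gamma_n|}\,\psi_\theta(x_\nu)+O(1/n)\longrightarrow\psi_\theta(x).
\]
In the same way $\ip{\zeta'}{x\zeta'}-\psi_{\theta'_n}(x)\to0$, while $\psi_{\theta_n'}(x)\to\eps(x)$ by Lemma \ref{defect} $(i)$. Since $\delta_n\to\Def(\theta)$, the limit of \eqref{key} is the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main} and corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ The operator $\DD'$ is left invariant and unitarily equivalent to $\DD$. By Proposition \ref{bounded} and \eqref{decomp} it defines a spectral triple, and we may take $C_G=2r+10+16\sqrt d$. The bounded transforms of $\DD$ and $\DD'$ differ by a compact operator because $U-1$ is compact. So the two classes agree.

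For regularity, let $\mathcal B$ be the algebra of bounded operators that move the block label $\la$ by a bounded amount. It contains $\A$ and $[\DD',\A]$. Let $\ell$ be the operator acting as $|\la|$ on the block $\la$. An element of $\mathcal B$ is a finite sum of bounded operators each shifting $\la$ by a fixed weight, so $[\ell,\mathcal B]\subset\mathcal B$. By (D2), $|\DD'|-\ell\in\mathcal B$. Hence $\mathcal B$ is stable under $[\,|\DD'|,\cdot\,]$.

$(ii)$ This is Proposition \ref{counit}.

$(iii)$ Since $\WW$ commutes with $1\ox\DD'$, we have $[1\ox\DD',\Delta(x)]=\WW^*(1\ox[\DD',x])\WW$. So for every normal functional $\phi$ on $M$,
\begin{equation}\label{inv}
L\big((\phi\ox\id)\Delta(x)\big)\le\|\phi\|\,L(x).
\end{equation}
Apply Proposition \ref{counit} to $(\phi\ox\id)\Delta(x)$ and take the supremum over $\|\phi\|\le1$. For every state $\psi$ and every $x\in\A$ this gives
\begin{equation}\label{smooth}
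\|x-(\id\ox\psi)\Delta(x)\|\le\eta^{-1}\Def(\psi)\,L(x).
\end{equation}

Let $\mathcal L:=\{x\in\A:h(x)=0,\ L(x)\le1\}$. With $\psi=h$, \eqref{smooth} shows that $\mathcal L$ is bounded by $\eta^{-1}\sqrt{2d}$, which gives the bound on the diameter. With the states $\psi_k$ of Lemma \ref{defect}, it shows that $\mathcal L$ lies within $\eta^{-1}\Def(\psi_k)$ of a bounded subset of a finite dimensional space. So $\mathcal L$ is totally bounded. By Rieffel's criterion \cite[Theorem 1.8]{R1}, the distance of a seminorm metrizes the weak$^*$ topology when its unit ball is totally bounded modulo scalars. This proves the first assertion.

Finally, \eqref{inv} holds for every $x\in C(G_q)$ with bounded commutator. The elements $(\psi_k\ox\id)\Delta(x)$ belong to $\A$, converge to $x$ in norm, and have seminorm at most $L(x)$. So the distance is unchanged.
\end{proof}

\begin{corollary}
Let $\mathcal C\subset\A$ be a unital $^*$-subalgebra with $\Delta(\mathcal C)\subset\A\ox\mathcal C$. Then $(\mathcal C,\HH,\DD')$ is a finitely summable $G_q$-equivariant spectral metric space. This applies to all quotients of $G_q$ by closed quantum subgroups, in particular to all quantum flag manifolds.
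\end{corollary}

\begin{proof}
A subset of the totally bounded set $\mathcal L$ is totally bounded.
\end{proof}

Two-sided equivariance can be obtained by enlarging the Hilbert space.

\begin{corollary}\label{two}
There is a spectral metric space on $\A$ which is equivariant for both regular actions and is $s$-summable for every $s>2\dim G$.
\end{corollary}

\begin{proof}
Let $x$ act on $\HH\ox L^2\ox\C^2$ as $\Delta(x)\ox1$. With two Pauli matrices $\sigma_1,\sigma_2$, put
\[
\DD'':=\DD'\ox1\ox\sigma_1+1\ox\ell\ox\sigma_2 .
\]
The left regular corepresentation on $\HH$ and the right one on $L^2$ implement the two actions, and both commute with $\DD''$. The commutators with $\A$ are bounded. The counting functions of $|\DD'|$ and $\ell$ are $O(\Lambda^{\dim G})$, which gives the summability. Taking the $\sigma_1$-component and applying $\id\ox\eps$, we get
\[
\|[\DD'',\Delta(x)\ox1]\|\geq\|[\DD'\ox1,\Delta(x)]\|\geq L(x).
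\]
So Rieffel's criterion applies again.
\end{proof}

\begin{corollary}\label{unif}
Fix $\eta$ and choose $\DD'$ as above for each $q\in(0,1)$. The resulting family of compact quantum metric spaces is totally bounded for the quantum Gromov--Hausdorff distance.
\end{corollary}

\begin{proof}
Let $s>0$. By \eqref{smooth} and Lemma \ref{defect} $(ii)$, the set $\mathcal L$ has a bounded finite $s$-net whose size and bound depend only on $G$, $\eta$ and $s$. Two states whose values on this net differ by at most $s$ are at distance at most $3s$. So the diameters and the covering numbers of the state spaces are bounded independently of $q$. These are the hypotheses of Rieffel's version of Gromov's compactness theorem \cite[\S13]{R2}.
\end{proof}

\section{The example of $SU_q(2)$ and the commutative case}

For $G=SU(2)$, use the generators $a,b$ of \cite{ILS}, so that $ba=q\,ab$,\[
u=\begin{pmatrix}a&b\\-qb^*&a^*\end{pmatrix},\qquad \chi=a+a^*,\qquad d=2 .
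\]
Here $c_\rho$ is a multiple of $b$, $g=b^*b$ and $\kappa=1-q^2$. The space $K_0$ is $\ell^2(\N)$, the basis vector $\epsilon_l$ has height $l$, and for a suitable choice of phases
\[
\pi_1(a)\,\epsilon_l=\sqrt{1-q^{2l+2}}\;\epsilon_{l+1},\qquad\pi_1(b)\,\epsilon_l=q^l\epsilon_l .
\]
This is the representation $\pi_+$ that enters the Hopf map of \cite{ILS}.

A typical probe is the wave packet $v_m$ proportional to $\sum_{l=m}^{2m}\sin(\pi l/m)\,\epsilon_l$, with $t=1$. It satisfies $2-\ip{v_m}{\pi_1(a+a^*)v_m}=O(m^{-2})$. By Theorem \ref{main} its state is at distance $O(1/m)$ from the counit. The operator $Y$ couples such a packet, with strength of order $m$, to another one situated at much greater height. It does so only for spins lying in sparse windows.

For $q=1$ the inequality of Theorem \ref{main} $(ii)$ has a familiar meaning. The defect of the point mass at $\gamma\in G$ is the Hilbert--Schmidt norm of $u(\gamma)-1$, and the Riemannian distance from $\gamma$ to the identity is bounded by a multiple of this chordal distance. The construction itself has no commutative counterpart. It rests on the projection $p$, whose Haar measure $\kappa$ tends to $0$ as $q\to1$. The constants in the theorem do not involve $\kappa$, because $q$ only affects how far out the windows must be placed.

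\section{Conclusion}

Every $G_q$ carries a regular spectral triple with untwisted commutators which is left equivariant, isospectral to the classical one, in the fundamental $K$-homology class, and a spectral metric space. The proof uses two asymptotic facts, namely a faithful model of the algebra repeated at large highest weights and the constancy of the sign of $\DD$ on this model.

The result has limits. The unitary $U$ depends on choices, and it does not respect the right regular action. Corollary \ref{two} restores that symmetry, but only with twice the dimension and without control of the $K$-homology class. We make no claim about a real structure or about the dimension spectrum of $\DD'$. Finally, Corollary \ref{unif} shows that limit points exist as $q\to1$, but we have not shown that the choices can be made so that the limit is $G$ with its Riemannian distance.

\end{document}
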